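\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{A direct proof of the geometric Wigner theorem for Hilbert Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Pankov's theorem that a transformation
of a Hilbert Grassmannian preserving orthogonality and adjacency
(or an injection preserving orthogonality and ortho-adjacency)
comes from a linear or conjugate-linear isometry.
The proof needs no description of cliques in the Grassmann graph, no recursion on the rank
and no Fundamental Theorem of Projective Geometry.
With one more elementary lemma, it also yields the non-injective version due to Pankov and Vetterlein,
under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
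Throughout, $H$ is a complex Hilbert space, not necessarily separable,
and ${\mathcal G}_{k}(H)$ is the set of its $k$-dimensional subspaces.
The elements of ${\mathcal G}_{1}(H)$ will be called {\it rays};
they represent the pure states of a quantum system.

Wigner's theorem says that a transformation of rays which keeps all angles unchanged
comes from a linear or conjugate-linear isometry (see \cite{Bargmann}).
For bijections and $\dim H\ge 3$, Uhlhorn \cite{Uhlhorn} showed that
it suffices to preserve right angles in both directions.
Both results have analogues for ${\mathcal G}_{k}(H)$.
Those of the first are due to Moln\'ar \cite{Molnar} and Geh\'er \cite{Geher},
and that of the second to Gy\H{o}ry \cite{Gyory} and \v{S}emrl \cite{Semrl}.

Pankov \cite{Pankov} proved that, for $\dim H>2k>2$, bijectivity can be dropped
if orthogonality is preserved together with adjacency or ortho-adjacency (Theorem 1 below).
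His proof studies geodesics, maximal cliques and compatible subsets of cliques in the Grassmann graph.
With their help it constructs transformations of ${\mathcal G}_{k-1}(H),\dots,{\mathcal G}_{1}(H)$ one after another,
and then applies a non-surjective form of the Fundamental Theorem of Projective Geometry.
Pankov and Vetterlein \cite[Theorem 3]{PV} later removed the injectivity assumption from the statement.
They use the same recursion, together with Gleason's theorem
and the description of lineations by means of places of the complex field.
We know of no other approach to these results.

We show that the transformation of rays can be written down at once.
If $f$ is the given transformation of ${\mathcal G}_{k}(H)$,
then the ray corresponding to a ray $P$ is
$$f(P+S)\cap f(Q+S)^{\perp},$$
where $Q\in {\mathcal G}_{1}(H)$ and $S\in {\mathcal G}_{k-1}(H)$ are orthogonal to $P$ and to each other.
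A single identity (Lemma \ref{lemma-key}) shows that the choice of $Q$ and $S$ does not matter,
and the two cases of Pankov's theorem are treated simultaneously.
The isometry is then obtained by a short computation in the manner of Bargmann \cite{Bargmann}.
The proofs use only basic linear algebra; none of the results mentioned above is assumed.

\section{Results}
We call two subspaces of the same finite dimension {\it adjacent} if they meet in a hyperplane of each.
Subspaces $X,Y\in {\mathcal G}_{k}(H)$ are {\it ortho-adjacent} if
$$X=P+S\quad\mbox{and}\quad Y=Q+S$$
for some mutually orthogonal $P,Q\in {\mathcal G}_{1}(H)$ and $S\in {\mathcal G}_{k-1}(H)$;
equivalently, the principal angles between $X$ and $Y$ are $0,\dots,0,\pi/2$.
A transformation {\it preserves} a relation if it takes related pairs to related pairs.
The converse implication is never required.

\begin{theorem}[Pankov \cite{Pankov}]
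Let $\dim H>2k>2$ and let $f:{\mathcal G}_{k}(H)\to {\mathcal G}_{k}(H)$ preserve orthogonality.
Assume that at least one of the following holds:
\begin{enumerate}
\item[(A)] $f$ preserves adjacency;
\item[(OA)] $f$ is injective and preserves ortho-adjacency.
\end{enumerate}
Then there is a linear or conjugate-linear isometry $U:H\to H$
such that $f(X)=U(X)$ for all $X\in {\mathcal G}_{k}(H)$.
\end{theorem}

Each of (A) and (OA) implies the following condition:
\begin{enumerate}
\item[(W)] $\dim (f(X)\cap f(Y))\ge k-1$ whenever $X$ and $Y$ are ortho-adjacent.
\end{enumerate}
Apart from (W), our proof of Theorem 1 uses (A) or (OA) only once,
to see that the transformation of rays is injective.
In the last section we show that this injectivity is automatic, which gives a stronger statement.

\begin{theorem}
Theorem {\rm 1} remains true if the assumption that {\rm (A)} or {\rm (OA)} holds is replaced by {\rm (W)}.
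\end{theorem}

In \cite[Theorem 3]{PV} it is assumed either that ortho-adjacency is preserved,
or that all adjacent pairs go to adjacent or equal pairs.
Both assumptions imply (W), so that result is contained in Theorem 2.

\begin{rem}{\rm
The bound on the dimension is sharp.
If $\dim H=2k>2$, then $X\mapsto X^{\perp}$ is a bijection of ${\mathcal G}_{k}(H)$ preserving all three relations.
It does not come from an isometry,
since the images of the subspaces containing a given ray have zero intersection.
}\end{rem}

\section{Ortho-adjacent subspaces}
The following identity replaces the study of the Grassmann graph.
It is related to the observation in \cite[Section 3]{Pankov}
that a subspace on a geodesic with orthogonal ends is the sum of its intersections with these ends.

\begin{lemma}\label{lemma-key}
Let $k>1$ and let $f:{\mathcal G}_{k}(H)\to {\mathcal G}_{k}(H)$ preserve orthogonality and satisfy {\rm (W)}.
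If $P,Q\in {\mathcal G}_{1}(H)$ and $S,T\in {\mathcal G}_{k-1}(H)$ are mutually orthogonal, then
$$f(P+S)\cap f(P+T)=f(P+S)\cap f(Q+S)^{\perp},$$
and this subspace is a ray.
\end{lemma}

\begin{proof}
The left side is contained in the right side, because $P+T$ is orthogonal to $Q+S$.
The right side lies in $f(P+S)$ and is orthogonal to $f(P+S)\cap f(Q+S)$,
so by (W) its dimension is at most $1$.
It remains to see that the left side is non-zero.

Replace the vectors of an orthonormal basis of $S$, one at a time, by those of an orthonormal basis of $T$.
This gives a sequence
$$P+S=X_{0},X_{1},\dots,X_{k-1}=P+T$$
whose consecutive terms are ortho-adjacent.
By (W), the dimension of the intersection $f(X_{0})\cap\dots\cap f(X_{j})$ drops by at most $1$ when $j$ increases by $1$.
It is $k$ for $j=0$, hence at least $1$ for $j=k-1$.
\end{proof}

\section{Isometries}
We write $[x]$ for the ray spanned by a non-zero vector $x$.
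Consider the following conditions on a transformation $g$ of ${\mathcal G}_{1}(H)$:
\begin{enumerate}
\item[(R1)] $g$ preserves orthogonality;
\item[(R2)] if $P,Q$ are orthogonal rays, then $g(R)\subset g(P)+g(Q)$ for every ray $R\subset P+Q$.
\end{enumerate}

The next statement is known, and is usually derived from the Fundamental Theorem of Projective Geometry
(see \cite[Section 4]{Pankov}). Orthogonality makes a direct proof short.
We take the definition of $L$ from Bargmann's proof of Wigner's theorem \cite{Bargmann};
the treatment of scalars is the usual one in projective geometry (compare \cite{Faure}).

\begin{lemma}\label{lemma-iso}
Let $\dim H\ge 4$. For every injection $g$ satisfying {\rm (R1)} and {\rm (R2)}
there is a linear or conjugate-linear isometry $U:H\to H$ such that $g[x]=[Ux]$ for all $x\ne 0$.
\end{lemma}

\begin{proof}
Fix unit vectors $e\in H$ and $e'\in g[e]$, and put $V=[e]^{\perp}$.
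For non-zero $w\in V$, the ray $g[e+w]$ lies in the orthogonal sum $g[e]+g[w]$
and, by injectivity, differs from both summands.
So there is a unique non-zero vector $Lw\in g[w]$ with
$$g[e+w]=[e'+Lw].$$
Put $L0=0$. By (R1), the map $L$ takes values in $[e']^{\perp}$ and preserves orthogonality.

Let $u,w\in V$ be non-zero and orthogonal.
Since $e+u\perp w$, condition (R2) shows that $e'+L(u+w)$ is a linear combination of $e'+Lu$ and $Lw$.
The first coefficient is $1$, as one sees from the $e'$-components.
Thus $L(u+w)-Lu-Lw$ belongs to $[Lw]$ and, by symmetry, to $[Lu]$. Therefore,
\begin{equation}\label{eq-add}
L(u+w)=Lu+Lw\quad\mbox{if}\quad u\perp w
\end{equation}
(this is trivial when $u$ or $w$ is zero).

For non-zero $w\in V$ and $a\in {\mathbb C}$ we can write $L(aw)=\sigma_{w}(a)Lw$.
If $u,w$ are non-zero and orthogonal, then \eqref{eq-add} gives
$$\sigma_{u+w}(a)(Lu+Lw)=\sigma_{u}(a)Lu+\sigma_{w}(a)Lw,$$
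whence $\sigma_{u}=\sigma_{w}$.
As $\dim V\ge 3$, any two vectors of $V$ are orthogonal to a common non-zero vector of $V$.
So all $\sigma_{w}$ are the same function $\sigma$, and it follows that $\sigma(ab)=\sigma(a)\sigma(b)$ and $\sigma(1)=1$.
For orthonormal $u,w\in V$ we have $u+w\perp u-w$.
Applying $L$ to
$$(a+b)u+(a-b)w=a(u+w)+b(u-w)$$
and comparing the coefficients of $Lu$ by means of \eqref{eq-add}, we get $\sigma(a+b)=\sigma(a)+\sigma(b)$.
Thus $\sigma$ is an endomorphism of the field ${\mathbb C}$.
Now $L$ is additive: for $v,w\in V$ write $w=cv+y$ with $y\perp v$; then
$$L(v+w)=(1+\sigma(c))Lv+Ly=Lv+Lw.$$

Let $w\in V$ be a unit vector and let $t\ne 0$ be real.
The vectors $e+tw$ and $e-t^{-1}w$ are orthogonal.
Hence so are $e'+\sigma(t)Lw$ and $e'-\sigma(t)^{-1}Lw$, that is,
$$\sigma(t)\|Lw\|^{2}=\overline{\sigma(t)}.$$
Taking $t=1$ we get $\|Lw\|=1$, and then $\sigma(t)$ is real for every real $t$.
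The restriction of $\sigma$ to ${\mathbb R}$ fixes the rationals and is increasing (it sends squares to squares),
so it is the identity. Since $\sigma(i)=\pm i$, the map $\sigma$ is the identity or the conjugation.

Consequently, $U(ae+w)=\sigma(a)e'+Lw$, where $a\in {\mathbb C}$ and $w\in V$,
defines a linear or conjugate-linear isometry.
It induces $g$, because every ray has the form $[e+w]$ or $[w]$ with $w\in V$.
\end{proof}

\section{Proof of Theorem 1}
Let $\dim H>2k>2$. In the next two lemmas we assume only that $f$ preserves orthogonality and satisfies (W).

\begin{lemma}\label{lemma-ray}
For every ray $P$ there is a ray $g(P)$ such that $g(P)\subset f(X)$ for all $X\in {\mathcal G}_{k}(H)$ containing $P$.
\end{lemma}

\begin{proof}
For $Q\in {\mathcal G}_{1}(H)$ and $S\in {\mathcal G}_{k-1}(H)$ such that $P,Q,S$ are mutually orthogonal, put
$$D(Q,S)=f(P+S)\cap f(Q+S)^{\perp}.$$
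There exist $T\in {\mathcal G}_{k-1}(H)$ orthogonal to $P+Q+S$.
For each of them, Lemma \ref{lemma-key} gives
\begin{equation}\label{eq-D}
D(Q,S)=f(P+S)\cap f(P+T)=D(Q,T),
\end{equation}
and shows that $D(Q,S)$ is a ray.

This ray does not depend on $S$.
Indeed, if $S,S'$ are adjacent $(k-1)$-dimensional subspaces of $(P+Q)^{\perp}$, then $\dim (P+Q+S+S')=k+2$.
Since $\dim H\ge 2k+1$, some $T\in {\mathcal G}_{k-1}(H)$ is orthogonal to this sum, and \eqref{eq-D} gives
$$D(Q,S)=D(Q,T)=D(Q,S').$$
Any two $(k-1)$-dimensional subspaces of $(P+Q)^{\perp}$ are joined by a finite sequence of such adjacent pairs
(exchange basis vectors one at a time).

Nor does it depend on $Q$.
If $Q,Q'$ are rays orthogonal to $P$, then $(P+Q+Q')^{\perp}$ has dimension at least $2k-2$,
so it contains orthogonal $S,T\in {\mathcal G}_{k-1}(H)$.
The middle term of \eqref{eq-D} is then equal to both $D(Q,S)$ and $D(Q',S)$.

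Let $g(P)$ be the common value of all $D(Q,S)$.
Given $X\in {\mathcal G}_{k}(H)$ containing $P$, take $S=X\cap P^{\perp}$ and any ray $Q$ orthogonal to $X$.
Then $g(P)=D(Q,S)\subset f(X)$.
\end{proof}

\begin{lemma}\label{lemma-sum}
The transformation $g$ satisfies {\rm (R1)} and {\rm (R2)}, and
\begin{equation}\label{eq-sum}
f(P_{1}+\dots+P_{k})=g(P_{1})+\dots+g(P_{k})
\end{equation}
for any mutually orthogonal rays $P_{1},\dots,P_{k}$.
\end{lemma}

\begin{proof}
Two orthogonal rays are contained in two orthogonal elements of ${\mathcal G}_{k}(H)$, so (R1) follows from Lemma \ref{lemma-ray}.
Hence the right side of \eqref{eq-sum} is $k$-dimensional; by Lemma \ref{lemma-ray}, it is contained in the left side.
This proves \eqref{eq-sum}.

Let $P_{1},P_{2}$ be orthogonal rays and let $R$ be a ray in $P_{1}+P_{2}$.
Extend $P_{1},P_{2}$ to mutually orthogonal rays $P_{1},\dots,P_{k}$.
Then $g(R)$ lies in the subspace \eqref{eq-sum} and is orthogonal to $g(P_{j})$ for all $j>2$.
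So $g(R)\subset g(P_{1})+g(P_{2})$.
\end{proof}

Now assume (A) or (OA). In either case, adjacent subspaces have distinct images.
For distinct rays $P,P'$ choose $S\in {\mathcal G}_{k-1}(H)$ orthogonal to both.
Then $P+S$ and $P'+S$ are adjacent, whereas $g(P)=g(P')$ would give $f(P+S)=f(P'+S)$ by \eqref{eq-sum}.
Thus $g$ is injective.
By Lemma \ref{lemma-iso}, it is induced by a linear or conjugate-linear isometry $U$,
and \eqref{eq-sum} shows that $f(X)=U(X)$ for all $X\in {\mathcal G}_{k}(H)$.
Theorem 1 is proved.

\section{Proof of Theorem 2}
In view of Lemmas \ref{lemma-iso}--\ref{lemma-sum}, only the following statement is needed.
It is a consequence of \cite[Theorem 2]{PV}, whose proof relies on Gleason's theorem;
a related injectivity statement is obtained by a connectedness argument in \cite{Chirvasitu}.
Our argument adapts Piron's descent lemma,
in the form used by Gill and Keane \cite{GK} to prove the Kochen--Specker theorem.

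\begin{lemma}
If $\dim H\ge 3$, then every transformation $g$ of ${\mathcal G}_{1}(H)$ satisfying {\rm (R1)} and {\rm (R2)} is injective.
\end{lemma}

\begin{proof}
Suppose that $g(P)=g(P')$ for distinct rays $P,P'$, and let $e\in P$ be a unit vector.
Let $N$ consist of $0$ and all non-zero $x\in H$ such that $g[x]\perp g(P)$.
Then $e\notin N$, and by (R2) the span of any two orthogonal vectors of $N$ is contained in $N$.
By (R1), the set $N$ contains both $P^{\perp}$ and $(P')^{\perp}$.
These hyperplanes are distinct, so $e+w\in N$ for some non-zero $w\in P^{\perp}$.

Let $E$ be the real span of $w$ and a non-zero vector orthogonal to $e$ and $w$.
The inner product is real on $E$, so $E$ is a Euclidean plane. Put
$$A=\{v\in E: e+v\in N\}\quad\mbox{and}\quad r=\inf_{v\in A}\|v\|.$$
Note that $w\in A$ and $0\notin A$.

If $v\in A$ and $y\in E$ is orthogonal to $v$, then $e+v$ and $y$ are orthogonal vectors of $N$, so $v+y\in A$.
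In other words, for $|\varphi|<\pi/2$ the set $A$ is invariant under the map $M_{\varphi}$
which rotates $E$ through the angle $\varphi$ and multiplies lengths by $1/\cos\varphi$.
Let $u\in E$ and $\|u\|>r$. Take $v\in A$ with $\|v\|<\|u\|$, and let $\theta$ be the angle from $v$ to $u$.
Since $\cos^{n}(\theta/n)\to 1$, for large $n$ the vector $(M_{\theta/n})^{n}v\in A$ has the direction of $u$ and is shorter than $u$.
The maps $M_{\varphi}M_{-\varphi}$ realize all dilations with ratio at least $1$, so $u\in A$.

Thus $A$ contains every vector of $E$ longer than $r$. In particular, there are $v,v'\in A$ with
$$\|v\|^{2}=\|v'\|^{2}=1+r^{2}\quad\mbox{and}\quad\langle v,v'\rangle=-1.$$
Then $e+v$ and $e+v'$ are orthogonal vectors of $N$, so $(v+v')/2\in A$.
The length of this vector is $r/\sqrt{2}$.
This contradicts the definition of $r$ if $r>0$, and the fact that $0\notin A$ if $r=0$.
\end{proof}

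So under (W) alone the transformation $g$ of Lemma \ref{lemma-ray} is injective.
By Lemma \ref{lemma-iso} and \eqref{eq-sum}, a linear or conjugate-linear isometry induces both $g$ and $f$.

\end{document}
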